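# Justification logics with negative introspection are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that JT45, the justification logic corresponding to S5, is undecidable. So is every other logic of the justification cube with the negative introspection axiom, including J5, J45 and JD45. This holds for every schematic, axiomatically appropriate constant specification, in particular for the total one, and for any axiomatization of the classical base. The decision problem was previously settled only for finite constant specifications, where it is decidable. The proof uses restricted non-deterministic matrices: with negative introspection, a single formula can impose any finite list of schematic restrictions on a valuation.

## 1. Introduction

Justification logics replace the modal formula $\Box F$ by $t{:}F$, read "$t$ justifies $F$". The first was Artemov's Logic of Proofs LP, the counterpart of S4 [3]. Pacuit [15] and Rubtsova [16] introduced the negative introspection axiom

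$$\neg t{:}F\to\ ?t{:}\neg t{:}F. \tag{j5}$$

It gives the counterparts J5, J45, JD45 and JT45 of K5, K45, KD45 and S5; see also [9].

Each logic depends on a *constant specification*, which says which constants justify which axioms. The *total* specification lets every constant justify every axiom. It is *schematic* (closed under substitution) and *axiomatically appropriate* (every axiom is justified). Appropriateness is what lets the logic internalize its own proofs.

### Previous results

- Mkrtychev [14] proved that LP is decidable. The six basic logics J, JD, JT, J4, JD4 and LP, with finitely many axiom schemes and the total specification, are $\Pi^p_2$-complete. The upper bounds are due to Kuznets [10, 11] and Achilleos [1]. The lower bounds are due to Milnikel [12], Buss and Kuznets [6], and Achilleos [2].
- Those six logics are complete for finitary models, in which truth is decidable [5, 11, 18].
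- Studer [17] obtained the first decidability results with (j5), for **finite** constant specifications. Ghari [8] gives tableau procedures under the same restriction. A finite specification is never axiomatically appropriate.
- Kuznets showed that an artificial, non-schematic specification can make LP undecidable (see [11]).

To my knowledge, the decision problem has remained open for every logic with (j5) and a schematic, axiomatically appropriate specification. This includes JT45 itself.

### New results

**Theorem 1.** *Let $L_0$ be a justification logic with* (j5) *and any selection of the axioms* (jd), (jt), (j4), (jb). *Let its constant specification be schematic and axiomatically appropriate.*

1. *$L_0$ is $\Sigma^0_1$-hard. It is $\Sigma^0_1$-complete if its axioms and specification are recursively enumerable.*
2. *More generally, every set of formulas between $L_0$ and the logic $L^+$ of Section 2 is $\Sigma^0_1$-hard.*
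3. *There is a formula $\Phi$, consistent with $L_0$, such that every consistent set that contains $L_0\cup\{\Phi\}$ and is closed under modus ponens is undecidable.*

By part 3, no class of models with decidable truth is both sound and complete for $L_0$.

### Method

We state our reduction using a notion from Toledo's thesis [19] and from Coniglio and Toledo [7]. A *restricted non-deterministic matrix* (RNmatrix) keeps the set of truth values finite and puts the complexity of a logic into restrictions on the valuations. They use this to obtain decision procedures for paraconsistent logics. We use it to prove a lower bound. Theorem 2 embeds every finite RNmatrix with finitely many schematic restrictions into $L_0$, and Theorem 1 follows by choosing the matrix.

The construction also has two parallels in [19]. As in its swap structures, a statement and its negation are recorded separately. The unique readability of our coding of formulas corresponds to its characterization of free structures as the disconnected, chainless ones.

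Here is the mechanism. By (j5), the term $?u$ justifies $\neg u{:}Y$ for *every* $Y$ that $u$ fails to justify. A single formula $\neg t{:}G$, where $t$ contains $?u$, can therefore impose a universally quantified condition on $u$.

The difficulty is that a constant may justify all axioms, so $t$ also represents many unintended derivations. We control these semantically. Each occurrence of an argument in $t$ supplies only one premise, an observation also used in [2]. We then test the supplied premises in auxiliary models.

## 2. Preliminaries

### Justification logics

Terms are built from constants and variables by the binary operations $\cdot$ and $+$ and the unary operations $!$, $?$ and $\bar?$. A term is **pure** if it is built from constants using only $\cdot$, $+$ and $!$.

Formulas are built from atoms $p_0,p_1,\dots$ and $\bot$ by $\to$ and $t{:}F$. The other Boolean connectives may be primitive or defined. Put $\top=\bot\to\bot$. (If $\bot$ is not primitive, use a fixed contradiction in a reserved atom for which we never substitute.)

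The prefixes $\neg$ and $t{:}$ bind more tightly than binary connectives. Implication associates to the right and application to the left. Substitutions replace atoms by formulas.

A **Boolean valuation** assigns $0$ or $1$ to each formula, respecting the Boolean connectives and treating the formulas $t{:}F$ as atoms. Let $\mathrm{Taut}$ be the set of formulas true in all Boolean valuations.

The classical axioms may be any substitution-closed set of tautologies from which all tautologies follow by modus ponens. Besides these and (j5), our logics always have

- (app) $s{:}(F\to G)\to t{:}F\to (s\cdot t){:}G$;
- (sum) $s{:}F\to(s+t){:}F$ and $t{:}F\to(s+t){:}F$.

They may also have any of

- (jd) $t{:}\bot\to\bot$;
- (jt) $t{:}F\to F$;
- (j4) $t{:}F\to\ !t{:}t{:}F$;
- (jb) $\neg F\to\bar?t{:}\neg t{:}F$.

The operations $!$ and $\bar?$ may be omitted from the language when they are not used.

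A **constant specification** $CS$ is a set of formulas $k_m{:}\cdots{:}k_1{:}G$, where $m\ge1$, $G$ is an axiom and the $k_i$ are pure. We count all conclusions of the axiom necessitation rule as members of $CS$. This covers both usual conventions, with iterated constants or with $c,\,!c,\,!!c,\dots$

The logic $L_0$ is the closure of the axioms and $CS$ under modus ponens. We assume throughout that:

- $CS$ is closed under substitution;
- if $G$ is an axiom or a member of $CS$, then $k{:}G\in L_0$ for some pure $k$.

Every specification that is schematic and axiomatically appropriate in the usual sense has these two properties.

Let $L^+$ be the least set of formulas of the full language that contains all tautologies and all instances of all the schemes above, and is closed under modus ponens and the rule

$$\text{from }F\text{ infer }k{:}F,\quad\text{for every pure }k.$$

Clearly $L_0\subseteq L^+$.

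An **$L_0$-valuation** is a Boolean valuation that makes all of $L_0$ true. By propositional compactness, $F\in L_0$ if and only if $F$ is true in every $L_0$-valuation. This is the familiar two-valued semantics of justification logic [14, 4]. It is itself an RNmatrix.

The next lemma is the standard internalization property [3], in its uniform version.

**Lemma 1.** *If $F_1,\dots,F_m\in L_0$, there is a pure term $k$ such that $k{:}F\in L_0$ for every substitution instance $F$ of any $F_i$.*

*Proof.* By induction on derivations, each $F\in L_0$ has a pure $k_F$ with $k_F{:}F\in L_0$. The base case is our assumption on $CS$, and the step for modus ponens is (app). Take $k=k_{F_1}+\dots+k_{F_m}$. The claim follows from (sum) and the closure of $L_0$ under substitution. ∎

### Finitely restricted matrices

Let $\Sigma$ be a finite propositional signature, and let $\mathrm{Fm}_\Sigma$ be its set of formulas over the atoms $p_0,p_1,\dots$

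A **finitely restricted matrix** is a triple $M=(A,D,R)$. Here $A$ is a finite nonempty set of values, $D\subseteq A$, and $R$ is a finite set of **forbidden rows**. A row is a finite nonempty subset of $\mathrm{Fm}_\Sigma\times A$.

A function $v:\mathrm{Fm}_\Sigma\to A$ is **admissible** if there are no row $\rho\in R$ and $\Sigma$-substitution $\theta$ such that
$$v(\alpha\theta)=a\quad\text{for all }(\alpha,a)\in\rho .$$
Write $\Gamma\models_M\Delta$ if no admissible $v$ maps $\Gamma$ into $D$ and $\Delta$ into $A\setminus D$.

The definition covers the following examples.

- A non-deterministic truth table forbids the rows $\{(p_1,a_1),\dots,(p_m,a_m),(f(p_1,\dots,p_m),b)\}$ in which $b$ is not an allowed output.
- The RNmatrices of [7, 19] for da Costa's logics $C_n$ forbid finitely many further rows. For $C_1$ the only one is $\{(p,t),(p\wedge\neg p,t)\}$, where $t$ is the inconsistent value.
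- A finite Hilbert calculus is obtained with $A=\{0,1\}$ and $D=\{1\}$. Each axiom or rule forbids the row that makes its premises true and its conclusion false.

**Theorem 2.** *For every finitely restricted matrix $M$ there are a formula $\Phi$ and formulas $H_a(\alpha)$ in the language of $L_0$, computable from $a\in A$ and $\alpha\in\mathrm{Fm}_\Sigma$, with the following property. If $L_0\subseteq L\subseteq L^+$ and $\Gamma,\Delta\subseteq \mathrm{Fm}_\Sigma$ are finite, then $\Gamma\models_M\Delta$ if and only if $L$ contains*

$$\Phi\ \to\ \Big(\bigvee_{\gamma\in\Gamma,\ a\notin D}H_a(\gamma)\ \vee\bigvee_{\delta\in\Delta,\ a\in D}H_a(\delta)\Big). \tag{1}$$

Sections 3–6 prove Theorem 2, and Section 7 deduces Theorem 1.

## 3. A family of models of $L^+$

For sets of formulas $\mathcal X,\mathcal Y$, put
$$\mathcal X\cdot\mathcal Y=\{G:\ (F\to G)\in\mathcal X\text{ for some }F\in\mathcal Y\}.$$

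Let $g$ assign an arbitrary set of formulas to each justification variable. We define sets $E_g(t)$ and $K_g(t)$ by recursion on $t$. For pure $t$, put $E_g(t)=L^+$. For terms that are not pure, put

$$\begin{aligned}
E_g(x)&=g(x),\\
E_g(s\cdot t)&=E_g(s)\cdot E_g(t),\\
E_g(s+t)&=E_g(s)\cup E_g(t),\\
E_g(?t)&=\{\neg t{:}F:\ F\notin K_g(t)\},\\
E_g(!t)=E_g(\bar?t)&=\text{the set of all formulas}.
\end{aligned}$$

The sets $K_g$ are given by

$$\begin{aligned}
K_g(?s)&=\{\neg s{:}F:\ F\notin E_g(s)\},\\
K_g(t)&=E_g(t)\cap\mathrm{Taut}\qquad\text{if $t$ is not of the form $?s$.}
\end{aligned}$$

Define a Boolean valuation $V_g$ by recursion on formulas. Atoms are false, and
$$V_g(t{:}F)=1\iff F\in E_g(t)\ \text{ and }\ V_g(F)=1 .$$

This truth clause is that of Mkrtychev's pre-models [14]. The set $E_g(t)$ is an upper bound on what $t$ justifies, and we show next that $K_g(t)$ is a lower bound. Neither set refers to $V_g$, so the definition is not circular.

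**Lemma 2.** *For every $g$, all formulas of $L^+$ are true in $V_g$. In particular $\bot\notin L^+$.*

*Proof.* We omit the subscript $g$. We first show, by induction on $t$, that
$$F\in K(t)\implies V(t{:}F)=1. \tag{2}$$
Note that (2) implies $K(t)\subseteq E(t)$.

If $t$ is not of the form $?s$, then (2) is immediate. Otherwise let $t=\,?s$ and $F=\neg s{:}F'$ with $F'\notin E(s)$. Then $V(F)=1$. By the induction hypothesis $F'\notin K(s)$, so $F\in E(?s)$. This proves (2).

Now use induction on derivations in $L^+$.

- Tautologies are true, and modus ponens preserves truth.
- We always have $E(s)\cdot E(t)\subseteq E(s\cdot t)$ and $E(s)\cup E(t)\subseteq E(s+t)$. For pure terms this holds because $L^+$ is closed under modus ponens. Hence (app) and (sum) are true.
- (jt) and (jd) follow from the truth clause.
- For (j4), let $V(t{:}F)=1$. We need $t{:}F\in E(!t)$. This is trivial unless $t$ is pure. In that case $F\in L^+$, so $t{:}F\in L^+=E(!t)$.
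- For (j5), let $V(t{:}F)=0$. By (2), $F\notin K(t)$. So the true formula $\neg t{:}F$ lies in $E(?t)$.
- For (jb), let $V(F)=0$. Then $\neg t{:}F$ is true and lies in $E(\bar?t)$.
- If $F\in L^+$ is true and $k$ is pure, then $k{:}F$ is true, since $E(k)=L^+$. ∎

## 4. The construction

Fix $M=(A,D,R)$ over $\Sigma$.

### Coding

Let $\Sigma'$ extend $\Sigma$ by new unary symbols $\mathsf e$, $\mathsf n$, and $\mathsf h_a$ for each $a\in A$. Read $\mathsf h_a(\alpha)$ as "$\alpha$ has value $a$", and $\mathsf n$ as negation. The symbol $\mathsf e$ marks atoms.

Enumerate $\Sigma'$. If $f$ is its $i$-th symbol ($i\ge 1$), let $\top_f$ be the tautology $\bot\to\dots\to\bot$ with $i$ arrows. For $f$ of arity $m\geq0$, put
$$[f](X_1,\dots,X_m)=X_1\to\dots\to X_m\to\top_f .$$
Call formulas of this form **shaped**. Every shaped formula is a tautology.

**Unique readability.** Among expressions whose arguments all differ from $\bot$, the formula $[f](X_1,\dots,X_m)$ determines $f$ and the $X_i$. Indeed, read the successive antecedents. The first one equal to $\bot$ marks the start of $\top_f$.

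In the terminology of [19, Ch. 2], these operations make the formulas other than $\bot$ into a disconnected, chainless algebra, and hence a free one. We can therefore define a decoding map into $\mathrm{Fm}_\Sigma$ by recursion on length:

- $\mathrm{dec}([f](X_1,\dots,X_m))=f(\mathrm{dec}\,X_1,\dots,\mathrm{dec}\,X_m)$, if $f\in\Sigma$ and all $X_i\ne\bot$;
- $\mathrm{dec}([\mathsf e](p))=p$, if $p$ is an atom;
- $\mathrm{dec}\,X=p_0$ in all other cases.

Let $\sigma$ be a $\Sigma'$-formula, and let $\xi$ map atoms to justification formulas. Write $\sigma[\xi]$ for the result of replacing each atom $p$ by $\xi(p)$ and each symbol $f$ by $[f]$. Two cases have their own notation:

- $\sigma^\circ$ is $\sigma[\xi]$ for $\xi(p)=p$;
- the **code** $\ulcorner\sigma\urcorner$ is $\sigma[\xi]$ for $\xi(p)=[\mathsf e](p)$.

Every code is shaped. For a substitution $\theta$, the code $\ulcorner\sigma\theta\urcorner$ is the instance of $\sigma^\circ$ under $p\mapsto\ulcorner\theta(p)\urcorner$.

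If $\alpha\in\mathrm{Fm}_\Sigma$ and $\xi$ never takes the value $\bot$, induction on $\alpha$ gives
$$\mathrm{dec}(\alpha[\xi])=\alpha\theta,\qquad\text{where }\theta(p)=\mathrm{dec}\,\xi(p). \tag{3}$$
In particular $\mathrm{dec}\ulcorner\alpha\urcorner=\alpha$.

### Clauses

The **clauses** are the following finite sets of $\Sigma'$-formulas, to be read disjunctively:
$$C_0=\{\mathsf h_a(p_0):a\in A\},\qquad C_\rho=\{\mathsf n(\mathsf h_a(\alpha)):(\alpha,a)\in\rho\}\quad(\rho\in R).$$
Let $T$ be the union of the clauses. Let $S=\{\sigma_1,\dots,\sigma_\ell\}$ be the set of all subformulas of members of $T$. Note that $T$ contains no atom.

### Terms

Take distinct justification variables $x$, $z$, $w$, $y_\sigma$ for $\sigma\in S$, and $w_\tau$ for $\tau\in T$.

The shaped formulas are the instances of finitely many tautologies. By Lemma 1 there is a pure $k$ with $k{:}(\top\to\top\to X)\in L_0$ for all shaped $X$. Define

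$$d_\sigma=(k\cdot z)+y_\sigma,\qquad b_\sigma=d_\sigma\cdot w,\qquad u=x+\sum_{\tau\in T}(d_\tau\cdot w_\tau),$$
$$H_a(\alpha)=u{:}\ulcorner\mathsf h_a(\alpha)\urcorner .$$

The term $u$ stores the valuation, and $d_\sigma$ holds a candidate instance of $\sigma$. The variables $w$ and $w_\tau$ act as switches.

By (app) and (sum), $z{:}\top\to d_\sigma{:}(\top\to X)$ is in $L_0$ for all $\sigma\in S$ and all shaped $X$. The contrapositives of these formulas are the instances of finitely many theorems. So Lemma 1 gives a pure $k'$ such that
$$k'{:}\big(\neg d_\sigma{:}(\top\to X)\to\neg z{:}\top\big)\in L_0\qquad(\sigma\in S,\ X\text{ shaped}). \tag{4}$$

Put
$$B_\sigma(X)=\neg\,?d_\sigma{:}\neg d_\sigma{:}(\top\to X).$$
The contrapositive of (j5) gives
$$B_\sigma(X)\to d_\sigma{:}(\top\to X)\ \in L_0. \tag{5}$$

### Goals

Let $\Lambda$ be the conjunction of the formulas
$$(b_\sigma\cdot b_{\pi_1}\cdots b_{\pi_m}){:}\top_f\qquad\text{for all }\sigma=f(\pi_1,\dots,\pi_m)\in S .$$
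For $m=0$ the conjunct is $b_\sigma{:}\top_f$. For each clause $C=\{\tau_1,\dots,\tau_r\}$, put
$$G_C=(w{:}\top\to\Lambda)\wedge\bigwedge_{\tau\in C}\neg w_\tau{:}\top .$$
Substitutions leave $G_C$ unchanged.

We claim that $L_0$ contains
$$B_{\sigma_1}(\sigma_1^\circ)\to\dots\to B_{\sigma_\ell}(\sigma_\ell^\circ)\to\neg u{:}\tau_1^\circ\to\dots\to\neg u{:}\tau_r^\circ\to G_C. \tag{6}$$

To see this, work in an $L_0$-valuation that makes the antecedents true. By (5), $d_\sigma{:}(\top\to\sigma^\circ)$ holds for every $\sigma\in S$.

- Suppose $w{:}\top$ holds. Then $b_\sigma{:}\sigma^\circ$ holds for every $\sigma\in S$. If $\sigma=f(\pi_1,\dots,\pi_m)$, then $\sigma^\circ=\pi_1^\circ\to\dots\to\pi_m^\circ\to\top_f$. Repeated use of (app) gives $\Lambda$.
- Suppose $w_\tau{:}\top$ holds for some $\tau\in C$. Then (app) and (sum) give $u{:}\tau^\circ$, which contradicts an antecedent.

This proves the claim.

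By Lemma 1, choose a pure $k_C$ that provably justifies every substitution instance of (6). Put
$$t_C=k_C\cdot(??d_{\sigma_1})\cdots(??d_{\sigma_\ell})\cdot\underbrace{(?u)\cdots(?u)}_{r\text{ times}} .$$

Finally, define
$$\Phi=\ \neg(u\cdot u){:}\top_{\mathsf n}\ \wedge\ \bigwedge_{\sigma\in S}\neg(k'\cdot\,?d_\sigma){:}\neg z{:}\top\ \wedge\ \bigwedge_{C\text{ a clause}}\neg t_C{:}G_C .$$

## 5. The formula $\Phi$ enforces the restrictions

**Proposition 3.** *Let $V$ be an $L_0$-valuation with $V(\Phi)=1$.*

1. *For every $\alpha\in\mathrm{Fm}_\Sigma$ there is $a\in A$ with $V(H_a(\alpha))=1$.*
2. *Every function $v:\mathrm{Fm}_\Sigma\to A$ such that $V(H_{v(\alpha)}(\alpha))=1$ for all $\alpha$ is admissible.*

*Proof.* Let $\sigma\in S$ and let $X$ be shaped. If $?d_\sigma{:}\neg d_\sigma{:}(\top\to X)$ were true, then (4) and (app) would make $(k'\cdot\,?d_\sigma){:}\neg z{:}\top$ true. This contradicts $\Phi$. So $B_\sigma(X)$ is true. By (j5) for the term $?d_\sigma$,
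$$V\big(??d_\sigma{:}B_\sigma(X)\big)=1. \tag{7}$$

Next we show that, for every clause $C$ and every $\Sigma$-substitution $\theta$,
$$V(u{:}\ulcorner\tau\theta\urcorner)=1\quad\text{for some }\tau\in C. \tag{8}$$

Suppose not. By (j5), $?u{:}\neg u{:}\ulcorner\tau\theta\urcorner$ is true for each $\tau\in C$. By (7), $??d_\sigma{:}B_\sigma(\ulcorner\sigma\theta\urcorner)$ is true for each $\sigma\in S$. The term $k_C$ justifies the instance of (6) under $p\mapsto\ulcorner\theta(p)\urcorner$. Repeated use of (app) now makes $t_C{:}G_C$ true. This contradicts $\Phi$, so (8) holds.

Part 1 is (8) for $C_0$ with $\theta(p_0)=\alpha$.

For part 2, suppose that $\rho\in R$ and $v(\alpha\theta)=a$ for all $(\alpha,a)\in\rho$. By (8) for $C_\rho$, there is $(\alpha,a)\in\rho$ such that
$$u{:}\big(\ulcorner\mathsf h_a(\alpha\theta)\urcorner\to\top_{\mathsf n}\big)$$
is true. Since $v(\alpha\theta)=a$, the formula $u{:}\ulcorner\mathsf h_a(\alpha\theta)\urcorner$ is also true. By (app), $(u\cdot u){:}\top_{\mathsf n}$ is true, which contradicts $\Phi$. ∎

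## 6. Every admissible valuation is realized

**Proposition 4.** *For every admissible $v$ there is an assignment $g$ such that $V_g(\Phi)=1$ and, for all $a$ and $\alpha$,*
$$V_g(H_a(\alpha))=1\iff v(\alpha)=a .$$

*Proof.* Let
$$P=\{[\mathsf h_a](X):\ v(\mathrm{dec}\,X)=a\}\ \cup\ \{[\mathsf n]([\mathsf h_a](X)):\ v(\mathrm{dec}\,X)\ne a\},$$
where $a$ ranges over $A$ and $X$ over all formulas other than $\bot$. Then $P\subseteq\mathrm{Taut}$. By unique readability, for $X\neq\bot$,
$$[\mathsf h_a](X)\in P\iff v(\mathrm{dec}\,X)=a\iff[\mathsf n]([\mathsf h_a](X))\notin P. \tag{9}$$

Put $g(x)=P$ and $g(z)=\{\top\}$, and let $g$ be empty on all other variables. Then
$$E_g(d_\sigma)=L^+\cdot\{\top\}=L^+,\qquad E_g(u)=K_g(u)=P .$$
So $V_g(u{:}Y)=1$ exactly when $Y\in P$. The claim about $H_a(\alpha)$ follows from (9) and $\mathrm{dec}\ulcorner\alpha\urcorner=\alpha$.

It remains to verify the conjuncts of $\Phi$.

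**The conjunct $\neg(u\cdot u){:}\top_{\mathsf n}$.** Suppose $\top_{\mathsf n}\in P\cdot P$. Then there is $Y\in P$ with $[\mathsf n](Y)\in P$. By unique readability, $Y=[\mathsf h_a](X)$ for some $a$ and some $X\ne\bot$. This contradicts (9).

**The conjuncts $\neg(k'\cdot\,?d_\sigma){:}\neg z{:}\top$.** The formula $\neg z{:}\top$ is false in $V_g$, and in $V_g$ no term justifies a false formula.

**The conjuncts $\neg t_C{:}G_C$.** Fix a clause $C$ with $r$ members. Suppose, for a contradiction, that $G_C\in E_g(t_C)$.

*Step 1: the premises used.* Since $E_g(k_C)=L^+$, there are formulas $U_\sigma\in E_g(??d_\sigma)$ for $\sigma\in S$, and $N_1,\dots,N_r\in E_g(?u)$, such that
$$U_{\sigma_1}\to\dots\to U_{\sigma_\ell}\to N_1\to\dots\to N_r\to G_C\ \in L^+. \tag{10}$$

By the definition of $E_g$:

- $N_j=\neg u{:}Y_j$ for some $Y_j\notin P$;
- $U_\sigma=\neg\,?d_\sigma{:}Q_\sigma$ for some $Q_\sigma\notin K_g(?d_\sigma)=\{\neg d_\sigma{:}F:\ F\notin L^+\}$.

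For each $\sigma$ there are therefore two cases.

- (a) $Q_\sigma=\neg d_\sigma{:}F_\sigma$ with $F_\sigma\in L^+$. Put $W_\sigma=\{F_\sigma\}$.
- (b) $Q_\sigma$ is not of the form $\neg d_\sigma{:}F$. Put $W_\sigma=\emptyset$.

*Step 2: test models.* Call an assignment $g'$ a **test** if $g'(x)=g'(z)=\emptyset$ and $g'(y_\sigma)=W_\sigma$ for all $\sigma\in S$. For a test, $E_{g'}(d_\sigma)=W_\sigma$.

Every test makes every $U_\sigma$ true. In case (a), $F_\sigma$ is true in $V_{g'}$ by Lemma 2, so $d_\sigma{:}F_\sigma$ is true and $Q_\sigma$ is false. In case (b), $Q_\sigma\notin E_{g'}(?d_\sigma)$. In both cases $?d_\sigma{:}Q_\sigma$ is false.

By Lemma 2, formula (10) is true in $V_{g'}$. Hence every test satisfies
$$Y_1,\dots,Y_r\notin E_{g'}(u)\ \implies\ V_{g'}(G_C)=1. \tag{11}$$

*Step 3: the premises come from a single substitution.* Take a test with $g'(w)=\{\top\}$ and $g'(w_\tau)=\emptyset$ for all $\tau\in T$. Then $E_{g'}(u)=\emptyset$, so $G_C$ is true by (11). Since $w{:}\top$ is true, so is $\Lambda$. Thus, for each $\sigma=f(\pi_1,\dots,\pi_m)\in S$,
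$$\top_f\in E_{g'}(b_\sigma)\cdot E_{g'}(b_{\pi_1})\cdots E_{g'}(b_{\pi_m}). \tag{12}$$

Every member of $S$ occurs as $\sigma$ or as some $\pi_i$ in an instance of (12), because $T$ contains no atom. So every set $E_{g'}(b_\sigma)=W_\sigma\cdot\{\top\}$ is nonempty. Since $W_\sigma$ has at most one element, there is a formula $X_\sigma$ with
$$W_\sigma=\{\top\to X_\sigma\},\qquad E_{g'}(b_\sigma)=\{X_\sigma\}.$$
As $W_\sigma\subseteq L^+$, we have $X_\sigma\in L^+$, and so $X_\sigma\ne\bot$.

Now (12) says that $X_\sigma=[f](X_{\pi_1},\dots,X_{\pi_m})$. Put $\xi(p)=X_p$ for atoms $p\in S$, and $\xi(p)=p$ for all other atoms. By induction on $\sigma$,
$$X_\sigma=\sigma[\xi]\qquad\text{for all }\sigma\in S .$$

*Step 4: this substitution violates the clause.* Fix $\tau\in C$. Take a test with $g'(w_\tau)=\{\top\}$ and $g'(w_{\tau'})=\emptyset$ for all $\tau'\ne\tau$. Then $E_{g'}(u)=\{X_\tau\}$. The formula $w_\tau{:}\top$ is true, so $G_C$ is false. By (11), $X_\tau=Y_j$ for some $j$. Since $Y_j\notin P$, we have shown that
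$$\tau[\xi]\notin P\qquad\text{for every }\tau\in C. \tag{13}$$

*Step 5: the contradiction.* Let $\theta(p)=\mathrm{dec}\,\xi(p)$.

- If $C=C_0$, then (13) and (9) give $v(\theta(p_0))\ne a$ for every $a\in A$. This is impossible.
- If $C=C_\rho$, then (13), (9) and (3) give $v(\alpha\theta)=a$ for every $(\alpha,a)\in\rho$. This contradicts the admissibility of $v$.

Therefore $G_C\notin E_g(t_C)$, and $\neg t_C{:}G_C$ is true in $V_g$. ∎

**Proof of Theorem 2.** Suppose (1) is not in $L$. Then it is not in $L_0$. So some $L_0$-valuation makes $\Phi$ true and every disjunct of (1) false. By Proposition 3, there is an admissible $v$ such that $H_{v(\alpha)}(\alpha)$ is true for every $\alpha$. This $v$ maps $\Gamma$ into $D$ and $\Delta$ into $A\setminus D$. Hence $\Gamma\not\models_M\Delta$.

Conversely, let an admissible $v$ witness $\Gamma\not\models_M\Delta$. The valuation $V_g$ of Proposition 4 falsifies (1). By Lemma 2, (1) is not in $L^+$, and so it is not in $L$. ∎

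## 7. Proof of Theorem 1

Let $(\varphi_e)$ be a standard enumeration of the partial computable functions, and put
$$I=\{\langle e,m\rangle:\varphi_e(m)=0\},\qquad J=\{\langle e,m\rangle:\varphi_e(m)=1\}.$$
We use two classical facts. The set $I$ is $\Sigma^0_1$-complete, and no decidable set contains $I$ and is disjoint from $J$.

Register machines compute all partial computable functions [13]. So there is a deterministic register machine with initial state $q_0$ and halting states $\mathsf{acc}$ and $\mathsf{rej}$ that behaves as follows. Started with $i$ in its first register and $0$ in the others, it reaches $\mathsf{acc}$ exactly when $i\in I$, and $\mathsf{rej}$ exactly when $i\in J$. Let $\kappa$ be its number of registers.

Let $\Sigma$ consist of a constant $\mathsf o$, a unary symbol $\mathsf s$, and a $\kappa$-ary symbol for each state. Write the instructions as rewrite rules, with distinct unchanged atoms in the positions not shown.

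- An increment instruction gives $q(\dots,p,\dots)\Rightarrow q'(\dots,\mathsf s(p),\dots)$.
- A test-and-decrement instruction gives $q(\dots,\mathsf o,\dots)\Rightarrow q'(\dots,\mathsf o,\dots)$ and $q(\dots,\mathsf s(p),\dots)\Rightarrow q''(\dots,p,\dots)$.

Rules are applied only at the root. Each $\Sigma$-formula then has at most one successor. The sequence starting at $\alpha_i=q_0(\mathsf s^i(\mathsf o),\mathsf o,\dots,\mathsf o)$ is the run of the machine on input $i$.

Let $A=\{0,1\}$ and $D=\{1\}$. Let $R$ consist of the rows
$$\{(\lambda,0),(\lambda',1)\}\quad\text{and}\quad\{(\lambda,1),(\lambda',0)\}$$
for each rule $\lambda\Rightarrow\lambda'$, together with
$$\{(\mathsf{acc}(p_1,\dots,p_\kappa),0)\}\quad\text{and}\quad\{(\mathsf{rej}(p_1,\dots,p_\kappa),1)\}.$$

A function is admissible exactly when it is invariant under rewriting, equals $1$ on formulas headed by $\mathsf{acc}$, and equals $0$ on formulas headed by $\mathsf{rej}$. So every admissible $v$ has $v(\alpha_i)=1$ for $i\in I$ and $v(\alpha_i)=0$ for $i\in J$.

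Put $v_0(\alpha)=1$ if the rewriting sequence from $\alpha$ ends in a formula headed by $\mathsf{acc}$, and $v_0(\alpha)=0$ otherwise. Then $v_0$ is admissible, and $v_0(\alpha_i)=0$ for all $i\notin I$. Hence $\emptyset\models_M\{\alpha_i\}$ if and only if $i\in I$.

Let $\Phi$ be the formula of Section 4 for this matrix, and put $\Psi_i=H_1(\alpha_i)$. The formula $\Phi$ and the term $u$ are fixed, so the map $i\mapsto(\Phi\to\Psi_i)$ is computable.

**Parts 1 and 2.** By Theorem 2, whenever $L_0\subseteq L\subseteq L^+$,
$$i\in I\iff(\Phi\to\Psi_i)\in L .$$
So $L$ is $\Sigma^0_1$-hard. If the axioms and $CS$ are recursively enumerable, then so is $L_0$, which is therefore $\Sigma^0_1$-complete.

**Part 3.** Proposition 4 for $v_0$, together with Lemma 2, shows that $\Phi$ is consistent even with $L^+$.

For $i\in I$ we have seen that $\Phi\to\Psi_i\in L_0$. For $i\in J$ we have $\Phi\to\neg\Psi_i\in L_0$. Otherwise some $L_0$-valuation would make both $\Phi$ and $H_1(\alpha_i)$ true. Proposition 3 would then give an admissible $v$ with $v(\alpha_i)=1$, which is impossible.

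Now let $\Theta\supseteq L_0\cup\{\Phi\}$ be consistent and closed under modus ponens. The set $\{i:\Psi_i\in\Theta\}$ contains $I$ and is disjoint from $J$. It is therefore undecidable, and so is $\Theta$. ∎

## 8. Scope

The proof uses only the following properties of $L_0$: it contains the tautologies, (app), (sum) and (j5); it is closed under modus ponens; it satisfies Lemma 1; and it is contained in $L^+$. The results are therefore insensitive to the usual variations in the axioms.

Some hypothesis on the constant specification is necessary, by Studer's decidability theorem for finite specifications [17]. Logics with (jb) but without (j5) are not covered here.

## References

1. A. Achilleos, A complexity question in justification logic, *J. Comput. System Sci.* 80 (2014).
2. A. Achilleos, NEXP-completeness and universal hardness results for justification logic, arXiv:1503.00362 (2015).
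3. S. Artemov, Explicit provability and constructive semantics, *Bull. Symbolic Logic* 7 (2001), 1–36.
4. S. Artemov, The ontology of justifications in the logical setting, *Studia Logica* 100 (2012).
5. S. Bucheli, R. Kuznets and T. Studer, Decidability for justification logics revisited, in *Logic, Language, and Computation*, Springer, 2013.
6. S. Buss and R. Kuznets, Lower complexity bounds in justification logic, *Ann. Pure Appl. Logic* 163 (2012), 888–905.
7. M. E. Coniglio and G. V. Toledo, Two decision procedures for da Costa's $C_n$ logics based on restricted Nmatrix semantics, *Studia Logica* 110 (2022), 601–642.
8. M. Ghari, Analytic tableaux for justification logics, arXiv:1606.03562 (2016).
9. R. Goetschi and R. Kuznets, Realization for justification logics via nested sequents: modularity through embedding, *Ann. Pure Appl. Logic* 163 (2012).
10. R. Kuznets, On the complexity of explicit modal logics, in *Computer Science Logic*, Springer, 2000.
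11. R. Kuznets, *Complexity Issues in Justification Logic*, PhD thesis, City University of New York, 2008.
12. R. Milnikel, Derivability in certain subsystems of the Logic of Proofs is $\Pi^p_2$-complete, *Ann. Pure Appl. Logic* 145 (2007).
13. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
14. A. Mkrtychev, Models for the logic of proofs, in *Logical Foundations of Computer Science*, Springer, 1997.
15. E. Pacuit, A note on some explicit modal logics, in *Proceedings of the 5th Panhellenic Logic Symposium*, 2005.
16. N. Rubtsova, On realization of S5-modality by evidence terms, *J. Logic Comput.* 16 (2006).
17. T. Studer, Decidability for some justification logics with negative introspection, *J. Symbolic Logic* 78 (2013), 388–402.
18. T. Studer, Justification logic enjoys the strong finite model property, arXiv:1506.06933 (2015).
19. G. V. Toledo, *Multialgebras and Non-Deterministic Semantics applied to Paraconsistent Logics*, PhD thesis, University of Campinas, 2022, arXiv:2206.10748.
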